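# How Many Quantifiers Does an Interpolant Need? Interpolant Existence in Extensions of Presburger Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brillout, Kroening, Rümmer and Wahl showed that quantifier-free Presburger arithmetic loses the interpolation property when combined with (i) uninterpreted predicates, (ii) uninterpreted functions or (iii) extensional arrays, and that guarded quantifiers repair the first two cases. We ask which quantifiers a *given* pair of formulae needs, and settle the decidability of this question for every quantifier prefix. The existence of a quantifier-free interpolant is coNP-complete in all three logics. With predicates, the problem is decidable for every prefix. Once functions are added, it is decidable exactly for the prefixes without alternation. Once arrays are added as well, it is decidable only for the empty prefix, and a single quantifier makes it $\Pi^1_1$-complete. The least number of quantifiers in an interpolant is computable for predicates, but not for functions or arrays.

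## 1 Introduction

A *Craig interpolant* for an unsatisfiable conjunction $A\wedge B$ is a formula that follows from $A$, contradicts $B$, and mentions only the uninterpreted symbols common to both [2]. Verification tools turn interpolants into candidate invariants and pass them back to a solver, so they prefer interpolants with few quantifiers, ideally none.

Brillout et al. [1] studied this requirement for quantifier-free Presburger arithmetic with uninterpreted predicates (PA+UP), uninterpreted functions (PA+UF) and arrays (PA+AR). In each logic, some inconsistent pairs have no quantifier-free interpolant. For predicates and functions, they proved that guarded quantifiers, or equivalently integer division, always suffice. Later work obtained the corresponding result for arrays by adding a further operation [5, 6].

These theorems concern a logic as a whole. They do not tell us whether a particular pair needs quantifiers, which divisors it needs, or whether a prescribed quantifier prefix is enough. We first show that the existence of a quantifier-free interpolant, with any given finite set of divisors, is no harder to decide than unsatisfiability. We then determine exactly how far decidability extends to quantified interpolants.

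In summary, we obtain the following classification of the problem whether two quantifier-free formulae have an interpolant with a given prefix. Each logic in the table contains the one above it.

| | no quantifier | $\exists^k$ or $\forall^k$, $k\ge1$ | any prefix containing $\exists$ and $\forall$ |
|---|---|---|---|
| PA+UP | coNP-complete | decidable | decidable |
| PA+UF | coNP-complete | decidable | undecidable |
| PA+AR | coNP-complete | $\Pi^1_1$-complete | undecidable |

All lower bounds hold for inputs known to be inconsistent. In the decidable cases, an interpolant of the required form can be computed whenever one exists.

## 2 Background

### 2.1 Presburger Arithmetic with Predicates, Functions and Arrays

As in [1], terms are integer linear combinations, and arithmetic atoms have the forms $t\doteq0$, $t\le0$ and $\alpha\mid t$. The connectives are $\wedge,\vee,\neg$, and validity refers to the universe $\mathbb Z$. Numbers are written in binary. Integer division $t\div\alpha$ is allowed only where we say so.

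The quantifier-free logic PA+UP has uninterpreted constants and predicates, and PA+UF adds uninterpreted functions. PA+AR further adds array constants, *select*, *store*, and equations between array terms. An array is a function $\mathbb Z\to\mathbb Z$, and we write $a(t)$ for $\mathit{select}(a,t)$. Quantifiers range over integers only, since one quantified array could stand for any number of integers.

Throughout, $A$ and $B$ are quantifier-free formulae without variables. A symbol is *shared* if it occurs in both, and *local* otherwise. For $\pi\in\{\exists,\forall\}^*$, a *$\pi$-interpolant* is an interpolant in prenex form with prefix $\pi$. Negating an interpolant exchanges $A$ and $B$, so it suffices to study prefixes that are empty or begin with $\exists$.

### 2.2 Views and Obstructions

Fix a non-principal ultrafilter on $\mathbb N$, and let $\mathbb Z^*$ be the ultrapower of $\mathbb Z$. A *structure over $\mathbb Z^*$* always means an ultraproduct of structures over $\mathbb Z$. We use two standard facts [14].

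- By Łoś's theorem, an interpolant is true in all models of $A$ over $\mathbb Z^*$ and false in all such models of $B$.
- By *saturation*, countably many first-order conditions with parameters are jointly satisfiable if any finitely many are. In particular, infinite definable sets are uncountable.

The group $V=\mathbb Z^*/\mathbb Z$ is divisible and torsion-free, hence a vector space over $\mathbb Q$. We write $[g]$ for the class of $g$. We also use repeatedly that subgroups and quotients of an $n$-generated abelian group are $n$-generated.

A *cell* is a predicate, function or array symbol together with a tuple of arguments. Cells of predicates have the values $0$ and $1$. A structure has *finite support* if almost all cells have value $0$. Every such assignment over $\mathbb Z^*$ is an ultraproduct.

The *view* $G_M(\bar y)$ from a tuple $\bar y$ is the set of values that shared integer terms take at $\bar y$ in $M$. It is the least subgroup of $\mathbb Z^*$ that contains $1$, the shared integer constants and $\bar y$, and is closed under the shared functions and arrays. Views are countable.

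Let $\Delta^M(a,a')$ be the set of indices at which the arrays $a,a'$ differ in $M$. Suppose that $M$ and $N$ agree on the shared integer constants. A *conflict* of $M$ and $N$ is

1. the set of arguments of a shared cell on which they disagree, or
2. either of the sets $\Delta^M(a,a')$ and $\Delta^N(a,a')$, if $a,a'$ are shared and these two sets differ.

**Lemma 1.** *All shared integer terms and atoms have the same values at $\bar y$ in $M$ and $N$ if and only if no conflict is contained in $G=G_M(\bar y)$.*

*Proof.* By induction, integer terms and predicate atoms agree exactly if $G$ contains no conflict of the first kind. Assume this is so.

An equation between stores over $a$ and $a'$ holds exactly if its sides agree at the store indices and $\Delta(a,a')$ consists of store indices. It therefore has the same truth value in $M$ and $N$ if the two difference sets coincide, or if neither lies in $G$.

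Otherwise one of them, $\Delta$, lies in $G$ and is finite by saturation. The other has the same intersection with $G$, so it has a point outside $G$. Storing $0$ at all points of $\Delta$ in both arrays gives an equation that distinguishes $M$ from $N$. □

A *$(k,\ell)$-obstruction* consists of a model $M$ of $A$ and a family of models $N_i$ of $B$, all over $\mathbb Z^*$ and agreeing on the shared integer constants, with the following property:

> For every $k$-tuple $\bar y$ there is an $i$ such that, for every $\ell$-tuple $\bar z$, no conflict of $M$ and $N_i$ is contained in $G_M(\bar y,\bar z)$.

It is *finite* if it consists of finitely many structures of finite support.

**Lemma 2.** *A $(k,\ell)$-obstruction excludes all interpolants whose prefix has length $k+\ell$ and begins with $\exists^k$.*

*Proof.* Choose witnesses $\bar y$ for the first $k$ quantifiers in $M$, and the corresponding $N_i$. By Lemma 1, the matrix has the same value in both structures for all $\bar z$. Thus $N_i$ satisfies the interpolant, which is impossible. □

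### 2.3 Certificates

The cells *needed* by a ground formula in a structure are those at which its function and predicate applications are evaluated, together with the cells of all arrays at the following indices: those of its selects and stores, and, for each false array equation, one at which the sides differ. Keeping these cells and setting all others to $0$ preserves the values of the formula's integer subterms and atoms. Further cells may be kept too, provided that the same indices are kept in all arrays. We call this operation *restriction*.

A *layout* describes structures $M,N_1,\dots,N_m$ of finite support by integer unknowns. There are unknowns for the constants, for the arguments of finitely many distinct cells, and for the values of these cells in each structure. All arrays use the same listed indices, and unlisted cells are $0$. The layout also prescribes which unknowns are equal, so it determines the conflicts as sets of unknowns.

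The assignments that respect a layout and give $M\models A$ and $N_i\models B$ are defined by an existential Presburger formula of polynomial size. Indeed, terms are evaluated by look-up, and array equations need only be checked at listed indices and store indices.

A system of linear inequalities, possibly with auxiliary unknowns, is *admissible* if it has an integer solution and all its integer solutions satisfy this formula. Admissibility is decidable. By passing to disjunctive normal form, every finite obstruction is described by a solution over $\mathbb Z^*$ of some admissible system.

**Lemma 3.** *Let $C\bar w\le\bar d$ have an integer solution. One can compute in polynomial time vectors $g_i\in\mathbb Z^e$, one per unknown, such that for every solution $\bar w$ over $\mathbb Z^*$ there is a linear map $\rho:\mathbb Q^e\to V$ with $\rho(g_i)=[w_i]$. For some solution, $\rho$ is injective.*

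*Proof.* Let $U$ be the rational span of the cone $\{\bar r\mid C\bar r\le0\}$. Linear programming yields an integer matrix whose columns form a basis of $U$ [15]. Let the $g_i$ be its rows. They span $\mathbb Q^e$, and $\sum\lambda_ig_i=0$ exactly if $\lambda\perp U$.

If $\lambda\perp U$, then $\lambda\cdot\bar w$ is bounded on the polyhedron, so $\sum\lambda_i[w_i]=0$ for every solution. Hence $\rho$ exists.

Now take an integer solution $\bar w^0$, a basis $\bar r_1,\dots,\bar r_e$ of $U$ consisting of integer vectors of the cone, and positive $\xi_j\in\mathbb Z^*$ with linearly independent classes. For the solution $\bar w^0+\sum\xi_j\bar r_j$, the sum $\sum\lambda_i[w_i]$ vanishes only if $\lambda\perp U$. □

Fix a layout and an admissible system, and identify each unknown with its vector. A subgroup of $\mathbb Q^e$ is *closed* if it contains the shared constants and, whenever it contains the arguments of a listed shared cell, also the value of that cell in $M$. Let $\mathrm{cl}(S)$ be the least closed subgroup containing $S$. The layout and system form a *$(k,\ell)$-certificate* if

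$$\forall\bar y\in(\mathbb Q^e)^k\ \exists i\ \forall\bar z\in(\mathbb Q^e)^\ell:\ \text{no conflict of $M$ and $N_i$ lies in }\mathrm{cl}(\bar y,\bar z).\tag{1}$$

**Lemma 4.** *Some solution of the system describes a $(k,\ell)$-obstruction if and only if (1) holds.*

*Proof.* Suppose a solution describes an obstruction, and let $\rho$ be its linear map. Given $\bar y,\bar z$ over $\mathbb Q^e$, choose $\bar y',\bar z'$ over $\mathbb Z^*$ with classes $\rho(\bar y),\rho(\bar z)$. Views contain $\mathbb Z$, so the preimage under $\rho$ of $[G_M(\bar y',\bar z')]$ is closed. It thus contains $\mathrm{cl}(\bar y,\bar z)$, and an index $i$ that works for $\bar y'$ works for $\bar y$.

Conversely, take a solution for which $\rho$ has a left inverse $\tau$. For $\bar y,\bar z$ over $\mathbb Z^*$, consider the group $\{g\mid\tau[g]\in\mathrm{cl}(\tau[\bar y],\tau[\bar z])\}$. It contains $1,\bar y,\bar z$ and the shared constants, and is closed under the shared functions and arrays. It therefore contains $G_M(\bar y,\bar z)$, and (1) gives an obstruction. □

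## 3 Quantifier-Free Interpolants

*Example 5.* The non-closure theorem of [1] uses
$$A=(2c\doteq y\wedge p(c)),\qquad B=(2d\doteq y\wedge\neg p(d)).$$
List the single cell $p(w)$, true in $M$ and false in $N_1$, and take the system $c=d=w$, $y=2w$, $w\ge2$. Then $g_w=1$ and $g_y=2$. The only conflict is not contained in $\mathrm{cl}(\emptyset)=2\mathbb Z$, so this is a $(0,0)$-certificate.

Now add $f(y)\doteq3c$ to $A$ and $f(y)\ge0$ to $B$. The closure acquires the vector $3$, and hence the conflict. Indeed, $2f(y)\doteq3y\wedge p(f(y)-y)$ is a quantifier-free interpolant for the new pair. □

Every failure of quantifier-free interpolation has a certificate of this kind, of polynomial size. Appendix A proves this and derives the following result.

**Theorem 6.** *In each of PA+UP, PA+UF and PA+AR, it is coNP-complete to decide whether $A\wedge B$ has a quantifier-free interpolant. The same holds if the input includes a finite set $\mathcal D$ of positive integers and the interpolant may use $t\div\alpha$ for $\alpha\in\mathcal D$.*

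Division by $\alpha$ and the guarded quantifier $\exists x.\,(\alpha x+t\doteq0\wedge\phi)$ of [1] express each other. The second statement therefore decides whether a given set of guard coefficients suffices.

## 4 Quantified Interpolants

### 4.1 Uninterpreted Predicates

Without functions, a view is just the group generated by $1$, the shared constants and the variables. Moreover, conflicts can be confined to elements of finite order modulo $1$ and the shared constants. Condition (1) then becomes a question about a finite abelian group. Appendix B turns this into a decision procedure.

**Theorem 7.** *Given a prefix $\pi$ and PA+UP formulae $A,B$, it is decidable whether $A\wedge B$ has a $\pi$-interpolant.*

### 4.2 Uninterpreted Functions

Function values enlarge a view, and the outcome now depends on the prefix.

**Theorem 8.** *For PA+UF, the existence of a $\pi$-interpolant is decidable if and only if $\pi$ does not contain both $\exists$ and $\forall$.*

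The theorem follows from the next two lemmas, proved in Appendices B and C, and the undecidability of Diophantine equations over $\mathbb Z$ [16].

**Lemma 9.** *Given $k$ and PA+UF formulae $A,B$, it is decidable whether $A\wedge B$ has an $\exists^k$-interpolant.*

**Lemma 10.** *Let $\pi=\exists^k\pi'$, where $k\ge1$ and $\pi'$ begins with $\forall$. From a system of Diophantine equations one can compute inconsistent PA+UF formulae $A,B$ such that: (i) if the system has an integer solution, there is a $\pi$-interpolant; (ii) otherwise, no interpolant has a prefix of length $|\pi|$ beginning with $\exists^k$.*

Intuitively, an interpolant $\exists y\forall z.\,\phi$ sends one integer $y$ to several parties. Each party is selected by a value of $z$ and sees its own vector of function values. We force $y$ to be an integer linear form in that vector. Its coefficients are adequate exactly if they solve the equations.

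### 4.3 Extensional Arrays

Array equations make implicit universal statements. This destroys decidability even without alternation.

**Theorem 11.** *For PA+AR, the existence of a $\pi$-interpolant is decidable if and only if $\pi$ is empty. For $\pi=\exists^k$ or $\forall^k$ with $k\ge1$, it is $\Pi^1_1$-complete, even without uninterpreted predicates and functions.*

A *counter system* has configurations in $\mathbb N^4$, an initial configuration, and a step relation. The latter is a positive Boolean combination of conditions $c_i\ge\alpha$, $c_i<\alpha$, $c'_i\ge\alpha$, $c'_i<\alpha$ and $c'_i=c_i+\alpha$, and requires $\bar c'\ge0$.

It is $\Sigma^1_1$-hard to decide whether a nondeterministic two-counter machine has a computation visiting its initial location infinitely often [17]. Add a timer that is set arbitrarily at that location and decremented elsewhere. This shows that the existence of an infinite run of a counter system is $\Sigma^1_1$-hard.

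**Lemma 12.** *Let $k\ge1$. From a counter system one can compute inconsistent formulae $A,B$, whose only uninterpreted symbols are integer and array constants, such that: (i) if there is no infinite run, there is an $\exists$-interpolant; (ii) otherwise, there is no $\exists^k$-interpolant.*

The proof is in Appendix D. Validity over $\mathbb Z$ is a $\Pi^1_1$ property, and $\Pi^1_1$ is closed under existential quantification over formulae. Theorem 11 thus follows from Lemma 12 and Theorems 6 and 8.

Prenexing preserves the number of quantifiers in a sentence. Appendix E uses this to deduce the following.

**Corollary 13.** *The existence of an interpolant with at most $n$ quantifiers is decidable for all $n$ in PA+UP, exactly for $n\le1$ in PA+UF, and exactly for $n=0$ in PA+AR. The least number of quantifiers in an interpolant is computable for PA+UP, but not for the other two logics.*

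## 5 Related Work and Conclusion

**Related work.** The closest work is [1], which supplies the logics, the non-closure theorem and the repair by guarded quantifiers. The failure of quantifier-free interpolation for arrays goes back to McMillan [3] and Kapur et al. [4].

Bruttomesso et al. restore interpolation for arrays with a *diff* operation [5]. They also characterise by strong amalgamation the theories that retain quantifier-free interpolation when uninterpreted symbols are added; these include Presburger arithmetic with division [6]. Lemma 14(i) below is a form of that property. Proof-based procedures for the enriched languages appear in [7, 8], and Rümmer [10] surveys the field. Hoenicke and Schindler exhibit a pair in the array property fragment that needs quantifier alternation [9]. We know of no earlier decision procedure or undecidability result for the problems studied here.

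Interpolant existence has been treated as a decision problem for guarded and two-variable logics by Jung and Wolter [11], and for modal logics by Kurucz, Wolter and Zakharyaschev; see their survey [12]. We follow their general method of witnessing non-existence by indistinguishable models. Rojas Collins, Köcher and Zetzsche prove coNP-completeness of a different separation problem, by monadic formulae in pure Presburger arithmetic [13]. The idea of expressing polynomial equations through the coefficients of linear messages is known from network coding [18].

**Conclusion.** We have classified all quantifier prefixes, for all three logics, by the decidability of interpolant existence. Predicates, functions and arrays have the same complexity when no quantifier is allowed. One quantifier separates arrays from functions, and two separate functions from predicates.

We give no complexity bounds for Theorem 7 and Lemma 9. Lemma 10 uses symbols of several arguments, so we have not classified alternating prefixes for arrays alone. We also leave open the corresponding question for quantifier depth.

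## A Theorem 6: Quantifier-Free Interpolant Existence is coNP-Complete

*Small obstructions.* Let $T$ be a finite set of shared ground integer terms and atoms. Consider the vectors of values that $T$ takes in models of $A$ over $\mathbb Z$. By restriction, finitely many layouts account for all these vectors, so they form an effectively Presburger-definable set. Eliminate quantifiers from its definition and substitute the members of $T$. This gives a shared quantifier-free consequence $I_T$ of $A$.

Suppose no $I_T$ is an interpolant. Then for every $T$ there are models of $A$ and $B$ that agree on $T$. Take ultraproducts along an increasing exhaustive sequence of sets $T$. We obtain $M\models A$ and $N\models B$ that agree on all shared ground integer terms and atoms. By Lemma 1, no conflict lies in $G=G_M(\emptyset)$, and by Lemma 2 there is no quantifier-free interpolant. Thus, if such an interpolant exists, one is found by enumerating the $I_T$.

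Restrict $M$ and $N$ to a common list of cells. It contains those needed by $A$ in $M$ and by $B$ in $N$. For each conflict of the second kind, it also contains the array cells at one index of that conflict outside $G$.

The view can only shrink, and each conflict of the first kind was one before. If two restricted difference sets differ, then so did the original ones, and both retain a point outside $G$. We have obtained a finite $(0,0)$-obstruction with a layout of polynomial size.

*Upper bound.* To verify non-existence, guess such a layout, a system from the disjunctive normal form of its formula, and an integer solution of polynomial size. Compute the vectors of Lemma 3. Then compute $\mathrm{cl}(\emptyset)$ and check that it contains no conflict. This takes polynomially many lattice membership tests, each in polynomial time [15]. The procedure is correct by Lemmas 2 and 4.

*Division.* Given $\mathcal D$, close views under the permitted divisions, and close subgroups of $\mathbb Q^e$ under multiplication by $1/\alpha$ for $\alpha\in\mathcal D$. Since $[g\div\alpha]=[g]/\alpha$, all arguments remain valid. A vector lies in the closure of a lattice under these multiplications exactly if its order modulo the lattice is finite and divides a power of $\prod\mathcal D$. The Hermite normal form decides this in polynomial time.

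*Lower bound.* Take the first pair $A,B$ of Example 5, and a quantifier-free Presburger formula $\chi$ over fresh constants. If $\chi$ is unsatisfiable, *false* is an interpolant for $A\wedge\chi$ and $B$. Otherwise this pair has the same interpolants as $A,B$, and none is quantifier-free. □

## B Decidable Quantifier Prefixes

There are no arrays in this appendix. Both decision procedures run two searches in parallel, one for an interpolant and one for a certificate. We must show that one of them succeeds.

### B.1 Witnesses

Let $\bar x$ be the shared constants. Introduce unknowns $\bar b$ for the local constants of $B$, and for the arguments and value of each application in $B$. Let $\beta(\bar x,\bar b)$ be the Presburger formula stating that these unknowns evaluate $B$ to true and assign equal values to equal cells.

A *witness* for a structure $M$ is a solution $b$ of $\beta(\bar x^M,\cdot)$. Each application of a shared symbol gives an *entry* of $b$, consisting of a cell and a value. The entry is *false* if $M$ gives the cell another value. Overwriting $M$ according to $b$ gives a model $M[b]$ of $B$. Its conflicts with $M$ are the argument sets of the false entries.

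Let $T$ be a finite set of shared applications, possibly with variables or division. Eliminating $\bar b$, with the applications as parameters, gives a quantifier-free formula $\theta_T$ saying that some witness has no false entry at a cell named in $T$. Every model of $B$ satisfies $\theta_T$ for all values of the variables.

Call a group $\mathbb Z\subseteq H\subseteq\mathbb Z^*$ *pure* if $[H]$ is a subspace of $V$. Such a group is closed under integer division. By quantifier elimination it is an elementary substructure of $(\mathbb Z^*,+,\le)$. Let $F_H(b)$ be the set of cells of those false entries of $b$ whose arguments lie in $H$.

**Lemma 14.** *Let $H$ be countable and pure, and contain $\bar x^M$.*

*(i) For each witness $b$ and countable set $C$, there is a witness, called a copy of $b$, that keeps the coordinates of $b$ lying in $H$ and has all others outside $H\cup C$.*

*(ii) There are finitely many witnesses $b^1,\dots,b^m$ such that every $F_H(b)$ contains some $F_H(b^i)$.*

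*Proof.* (i) The witnesses that keep these coordinates form a set definable over $H$. For any $n$ elements of $H$, some member of this set avoids them in its remaining coordinates, namely $b$. By elementarity, the same holds for any $n$ elements of $\mathbb Z^*$. Now apply saturation.

(ii) The sets $F_H(b)$ are finite, so it suffices to show that only finitely many are minimal. Suppose $b^1,b^2,\dots$ give distinct minimal sets. Pass to a subsequence in which each coordinate is constant or takes pairwise distinct values, and each entry is always true or always false. By saturation, some witness $b$ has the same constant coordinates and all others outside $H$.

Consider a false entry of $b$ with arguments in $H$. Its arguments are constant coordinates. If it were true in the $b^j$, its value would be constant too, and it would be true in $b$. Hence $F_H(b)\subseteq F_H(b^j)$ for all $j$. Minimality makes all these sets equal, a contradiction. □

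Given $H$, fix a linear projection $\tau:V\to[H]$. For a tuple $\bar y$, let $\bar y^\circ$ be a tuple in $H$ with classes $\tau[\bar y]$.

### B.2 Proof of Lemma 9: Existential Interpolants for PA+UF

*Searching for interpolants.* Enumerate finite sets $T$ of division-free shared applications in the variables $y_1,\dots,y_k$, and finite sets $S$ of ground terms over the symbols of $A$ with division. Test the decidable implication
$$A\Rightarrow\bigvee_{\bar s\in S^k}\neg\theta_T(\bar s).$$
If it holds, $\exists\bar y.\,\neg\theta_T$ is an interpolant.

*If this search fails, there is a finite obstruction.* Let $M\models A$ be an ultraproduct of counter-models along an increasing exhaustive sequence of pairs $S,T$. Let $H$ consist of the values of all the ground terms. It is countable, pure, and closed under the functions of $M$.

By saturation, for each $\bar y\in H^k$ some witness has no false entry with arguments in $G_M(\bar y)$. Since this view lies in $H$, the witness can be taken among the $b^1,\dots,b^m$ of Lemma 14(ii).

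Let $M'$ be the restriction of $M$ to the cells needed by $A$ and those cells of the $b^i$ whose arguments lie in $H$. All retained arguments and values lie in $H$. For each $i$, choose $k+1$ copies of $b^i$ successively, placing new coordinates outside the least pure group containing $H$ and the earlier copies. We claim that $M'$ and the structures $M'[b]$, for these copies $b$, form a $(k,0)$-obstruction.

Let $\bar y$ be arbitrary. The group $\{g\mid\tau[g]\in[G_M(\bar y^\circ)]\}$ contains $1,\bar x,\bar y$. It is closed under the shared functions of $M'$, since $\tau$ fixes the classes of all retained arguments and values. Therefore
$$G_{M'}(\bar y)\cap H\subseteq G_M(\bar y^\circ).\tag{2}$$

Choose a $b^i$ that works for $\bar y^\circ$. The view $G_{M'}(\bar y)$ has rank at most $k$ modulo $H$. New coordinates taken one from each copy are linearly independent modulo $H$. Hence some copy of $b^i$ has no new coordinate in the view.

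Consider an entry of this copy with arguments in the view. These arguments are unchanged and lie in $H$, so by (2) the corresponding entry of $b^i$ is true in $M$. Its value lies in $H$ and is also unchanged. The entry is therefore true in $M'$. This proves the claim, and Lemma 4 gives a certificate.

*Searching for certificates.* It remains to decide (1) for $\ell=0$. We build a tree of subgroups of $\mathbb Z^e$ with root $\mathrm{cl}(\emptyset)$. The children of $K$ are the groups $\mathrm{cl}(K\cup\{z\})$, where $z\in\mathbb Z^e$ and $\alpha z\in g_i+K$ for some $i$ and some integer $\alpha\ne0$.

Write $\mathbb Z^e/K$ as the sum of a free group and a finite group. The free component of $z$ is that of $g_i$ divided by $\alpha$. So there are finitely many children, and they can be computed.

Every node of depth at most $k$ is the closure of a $k$-tuple. We show conversely that, for each $\bar y\in(\mathbb Q^e)^k$, one such node contains all $g_i\in\mathrm{cl}(\bar y)$. Then (1) can be checked on these nodes.

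Let $Y$ be the group generated by $\bar y$. List distinct vectors $v_1,\dots,v_s$ among the $g_i$, for as long as possible, such that
$$v_j\in Y+K_{j-1},\qquad\text{where }K_j=\mathrm{cl}(v_1,\dots,v_j).$$
The group $Y+K_s$ is closed, so the list includes every $g_i\in\mathrm{cl}(\bar y)$.

Choose $v'_j\in Y$ with $v_j-v'_j\in K_{j-1}$; then $v'_j\in\mathbb Z^e$. Let $L_j$ be the lattice of integer points in the rational span of $v'_1,\dots,v'_j$. By induction, $K_j\subseteq\mathrm{cl}(L_j)$.

If $L_j\ne L_{j-1}$, then $L_j=L_{j-1}\oplus\mathbb Zz$ with
$$\alpha z\in v'_j+L_{j-1}\subseteq v_j+\mathrm{cl}(L_{j-1})$$
for some $\alpha\ne0$. Thus $\mathrm{cl}(L_j)$ is a child of $\mathrm{cl}(L_{j-1})$. This happens at most $k$ times, as $Y$ has rank at most $k$. So $\mathrm{cl}(L_s)$ is the required node. □

### B.3 Proof of Theorem 7: Arbitrary Prefixes for PA+UP

By Lemma 9 we may assume $\pi=\exists^k\pi'$, where $k\ge1$ and $\pi'$ begins with $\forall$. Let $\ell=|\pi'|$.

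*Searching for interpolants.* Enumerate non-empty finite sets $S$ of shared ground terms with division, and finite sets $T$ of division-free shared predicate atoms in $\bar y,\bar z$. Let $T(\bar s)$ contain the instances of $T$ with $\bar y=\bar s$ and $\bar z\in S^\ell$. The formula $I=\bigvee_{\bar s\in S^k}\neg\theta_{T(\bar s)}$ contradicts $B$. We test whether $A$ implies it.

We show that $I$ can be written with prefix $\pi$. After passing to disjunctive normal form and padding,
$$I\equiv\bigvee_{0\le i<m}\ \bigwedge_{0\le j<m}L_{ij}(\bar s_i,\bar s'_{ij}),$$
where the $L_{ij}(\bar y,\bar z)$ are free of quantifiers and division. Here division has been eliminated from the purely arithmetic conjuncts.

Let $i$ and $j$ be the residues of $y_1$ and $z_1$ modulo $m$. Choose $c,c'\in\{0,\dots,m-1\}$ with $s_{i,1}+c\equiv i$ and $s'_{ij,1}+c'\equiv j$ modulo $m$. The *intended values* of $\bar y$ and $\bar z$ are $\bar s_i$ and $\bar s'_{ij}$, with $c$ and $c'$ added to their first components. Define the matrix as follows.

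- If some variable deviates from its intended value, the matrix is true exactly if the first such variable is universal.
- Otherwise, it is $L_{ij}(y_1-c,y_2,\dots,z_1-c',z_2,\dots)$.

The finitely many cases are Presburger-definable, so the matrix can be written without quantifiers or division. Under the prefix $\pi$, it is equivalent to $I$.

*If this search fails, there is a finite obstruction.* Take an ultraproduct $M$ as before, and let $H$ be the least pure group containing $\bar x^M$. By saturation and Lemma 14(ii), there are witnesses $b^1,\dots,b^m$ with the following property. For each $\bar y\in H^k$, one of them has no false entry with arguments in $G_M(\bar y,\bar z)$ for any $\bar z\in H^\ell$.

Restrict $M$ as in B.2. Replace the $b^i$ successively by copies whose new coordinates differ from all arguments used so far. Then make true every entry of a copy that has an argument outside $H$.

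The resulting structure $M'$ satisfies $A$. The false entries of the copies are now exactly the former false entries with arguments in $H$. As in (2), $G_{M'}(\bar y,\bar z)\cap H\subseteq G_M(\bar y^\circ,\bar z^\circ)$. We thus have a finite $(k,\ell)$-obstruction whose conflicts lie in $H$.

Each element of a conflict has a non-zero multiple that is an integer combination of $1$ and $\bar x$. Add these equations to an admissible system for the obstruction. Lemma 4 gives a certificate whose conflicts generate a finite subgroup $\Gamma$ of $\mathbb Q^e/\mathrm{cl}(\emptyset)$.

*Searching for certificates.* We only search for certificates of this special form. Let $Y$ and $\Gamma_0$ be the subgroups of $\mathbb Q^e/\mathrm{cl}(\emptyset)$ generated by $\bar y$ and by a conflict. That conflict lies in some $\mathrm{cl}(\bar y,\bar z)$ exactly if $\Gamma_0/(\Gamma_0\cap Y)$ is $\ell$-generated. This depends only on $Y\cap\Gamma$, which is $k$-generated. So (1) can be checked by inspecting the $k$-generated subgroups of $\Gamma$. □

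## C Lemma 10: One Alternation is Undecidable for PA+UF

### C.1 The Construction

We may assume that the equations, in unknowns $\lambda_1,\dots,\lambda_r$, have the forms $\lambda_i+\lambda_j=\lambda_h$, $\lambda_i\lambda_j=\lambda_h$ and $\lambda_i=1$. Put $\lambda_0=1$, and write each as $\lambda^TQ\lambda=0$ with a symmetric integer matrix $Q$. Let $e_0=(1,0,\dots,0)^T$ and $E=e_0e_0^T$. No $Q$ is a multiple of $E$.

For a square matrix $D$ with rows $D_0,\dots,D_r$, define
$$\mathit{Bad}_Q\ =\ \big(s'\not\doteq0\ \wedge\ D+D^T\doteq sQ-s'E\big).$$
This formula fails for $D=0$.

**Lemma 15.** *Let $\lambda\in\mathbb Z^{r+1}$ with $\lambda_0=1$. Then $\mathit{Bad}_Q\wedge D\lambda\doteq0$ has an integer solution $D,s,s'$ if and only if $\lambda^TQ\lambda\ne0$.*

*Proof.* Put $q=\lambda^TQ\lambda$. A solution gives $0=\lambda^T(D+D^T)\lambda=sq-s'$, so $q\ne0$. Conversely, $v=(Q-qE)\lambda$ is orthogonal to $\lambda$. Take $D=Q-qE+e_0v^T-ve_0^T$, $s=2$ and $s'=2q$. □

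Let $\ell=|\pi'|$ and $n=k+\ell$. The *slots* are the members of $J=\{*,0,\dots,r\}$ and of a disjoint two-element set $J'$. Each slot $j$ has a tuple $K_j$ of $n-1$ local constants, called *keys*. The first $k-1$ are common to all slots, and the other $\ell$ are private to $j$.

For each key $\kappa$ there is a shared constant $x_\kappa$. The formula $\mathit{Keys}$ says that $2\kappa\doteq x_\kappa$ for all keys and that the $x_\kappa$ are distinct.

We use shared functions $f_0,\dots,f_r$ and a shared predicate $p$. For $\bar u=(u_0,\dots,u_r)$, let $\mathit{Data}_j(\bar u)$ say that $f_i(K_j)\doteq u_i$ for $1\le i\le r$. If $j\in J$, it also says that $f_0(K_j)\doteq2u_0$. With separate local constants on the two sides, put

$$A=\mathit{Keys}\wedge\bigwedge_{j\in J\cup J'}\mathit{Data}_j(\bar u)\wedge\bigwedge_{j\in J'}p(K_j,u_0),$$

$$\begin{aligned}B={}&\mathit{Keys}\wedge\bigwedge_{j\in\{*\}\cup J'}\mathit{Data}_j(\bar u)\wedge\bigwedge_{j=0}^r\mathit{Data}_j(\bar u+D_j)\\&\wedge\Big(\bigvee_{j\in J'}\neg p(K_j,u_0)\vee\bigvee_Q\mathit{Bad}_Q\Big).\end{aligned}$$

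In a common model, the two copies of the keys and of $\bar u$ would coincide and $D$ would vanish. So $A\wedge B$ is unsatisfiable.

### C.2 From a Solution to an Interpolant

Let $\lambda$ be a solution, and put $t=y-\sum_{i\ge1}\lambda_if_i(K)$. Let $C_j(K,y)$ be $2t\doteq f_0(K)$ for $j\in J$, and $p(K,t)$ for $j\in J'$. Consider the statement
$$\exists y.\ \bigwedge_jC_j(K_j,y).\tag{3}$$

It follows from $A$, with $y=\lambda\cdot\bar u$. In a model of $B$, it forces $y=\lambda\cdot\bar u$, then $D\lambda=0$, and $p(K_j,u_0)$ for both $j\in J'$. By Lemma 15 it contradicts $B$.

To express (3) with prefix $\pi$, use $y_k$ for $y$. Tie $y_1,\dots,y_{k-1}$ to the common keys by conjuncts $2y_i\doteq x_\kappa$. For each slot $j$, add the conjunct
$$\gamma_{j,1}\circ_1\big(\cdots(\gamma_{j,\ell}\circ_\ell C_j(y_1,\dots,y_{k-1},\bar z,y_k))\big).$$
Here $\gamma_{j,i}$ is $2z_i\doteq x_\kappa$ for the $i$th private key $\kappa$ of $j$. The connective $\circ_i$ is $\to$ if $z_i$ is universal, and $\wedge$ otherwise.

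Under $\mathit{Keys}$, the guards $\gamma_{j,1}$ exclude each other. Since $z_1$ is universal, the resulting sentence is equivalent to (3) under $\mathit{Keys}$. This proves (i).

### C.3 From an Interpolant to a Solution

Let $M$ be the model of $A$ over $\mathbb Z^*$ in which the keys and the $u_i$ have linearly independent classes, and all cells not mentioned by $A$ are $0$. Let $X$ be the group generated by $1$ and the $x_\kappa$. Let $W$ be generated by $X$ and $2u_0,u_1,\dots,u_r$. In $\mathbb Z^*/W$, the keys and $u_0$ are independent elements of order $2$.

Suppose an interpolant has a prefix of length $n$ beginning with $\exists^k$. Let $\phi(\bar y,\bar z)$ be its matrix, and fix witnesses $\bar y$ in $M$. Write $Y$ and $Z$ for the groups generated by $\bar y$ and $\bar z$. Then $G_M(\bar y,\bar z)\subseteq W+Y+Z$. We say that $\bar z$ *opens* slot $j$ if this view contains $K_j$.

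*Step 1: $u_0\in W+Y$.* For $j\in J'$, making $p(K_j,u_0)$ false turns $M$ into a model of $B$. By Lemma 1, some $\bar z^j$ must bring $K_j$ and $u_0$ into view. Modulo $W$, these elements generate a group $P_j\cong(\mathbb Z/2)^n$.

Let $Y'$ be the image of $Y$ modulo $W$. The quotient $P_j/(P_j\cap Y')$ is $\ell$-generated, so $P_j\cap Y'$ has dimension at least $k$. As $Y'$ is $k$-generated, this intersection consists of all elements of $Y'$ of order at most $2$.

It is therefore the same group for both $j\in J'$. The two groups $P_j$ meet in the $k$-dimensional group generated by $u_0$ and the common keys. Hence that group lies in $Y'$.

*Step 2: each $\bar z$ opens at most one slot.* Otherwise, by Step 1, the $n$-generated group $(W+Y+Z)/W$ would contain $(\mathbb Z/2)^{k+2\ell}$.

Suppose $\bar z$ opens $j$. Then $K_j$ lies in $X+Y+Z$, since otherwise this group would contain no key tuple and would be the whole view. It follows that the view is generated by $X+Y+Z$ and the values $f_i(K_j)$.

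Moreover, $(X+Y+Z)/X$ is $n$-generated and contains $(\mathbb Z/2)^{n-1}$, so it has rank at most one. In other words, $\bar y,\bar z$ span at most a line in $V'=V/\mathbb Q[X]$.

*Step 3: extracting $\lambda$.* Apply Step 2 to $\bar z^j$ for some $j\in J'$. Here $f_0(K_j)=0$, yet $u_0$ is in view. So $\lambda\cdot\bar u\in X+Y+Z$ for an integer vector $\lambda$ with $\lambda_0=1$.

By Step 1, $Y$ is non-zero in $V'$. It therefore spans the line of $\lambda\cdot\bar u$. By Step 2, *every* $\bar z$ that opens a slot lies on this line in $V'$.

*Step 4: $\lambda$ is a solution.* Suppose not, and take $D,s,s'$ from Lemma 15 for a violated equation. After scaling, all entries of $D$ are divisible by all non-zero moduli in $\phi$. Replace the data $\bar u$ in each slot $j\in\{0,\dots,r\}$ by $\bar u+D_j$. This gives a model $N$ of $B$. We show that $\phi(\bar y,\bar z)$ has the same value in $M$ and $N$ for every $\bar z$, which is a contradiction.

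If $\bar z$ opens none of the slots $0,\dots,r$, this is Lemma 1. Suppose it opens such a slot $j$. Consider the rational span of $1$, the keys and $\bar u$. Let $\sigma$ be its automorphism that fixes $1$ and the keys and sends $\bar u$ to $\bar u+D_j$. It fixes $\lambda\cdot\bar u$, and hence $\bar y$ and $\bar z$.

By induction, a shared term with value $v$ in $M$ has value $\sigma(v)$ in $N$. Indeed, an argument tuple is a key tuple in $M$ exactly if it is the same key tuple in $N$, and only $K_j$ can occur. For the same reason, all atoms with $p$ are false in both structures.

By the description of the view in Step 2, $\sigma(v)-v$ is an ordinary integer divisible by all the moduli. It vanishes if $v\in\mathbb Z$. So $v$ and $\sigma(v)$ have the same sign and satisfy the same divisibility atoms of $\phi$. This proves (ii). □

## D Lemma 12: One Quantifier is Undecidable for PA+AR

We represent each configuration by $r=k+1$ *tokens*. A token is present when all its $r$ *marks* are set. The $i$th token forces the $i$th mark of every token of the next configuration. Together the tokens force the run to continue, but $k$ variables never see enough of them to follow it.

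### D.1 The Construction

Let $p_1,\dots,p_r$ be distinct primes, $P$ their product, and $q_i=P/p_i$. Put $\nu=k+kr+1$. The shared symbols are the arrays $m_0,\dots,m_r$, $\mathit{own}$, $d_1,\dots,d_4$, and $\mathit{pos}_j,\mathit{next}_j$ for $1\le j\le r$. Trivial conjuncts make them all occur on both sides.

Obtain $R(u,\bar v,\bar v')$ from the step relation as follows.

- Comparisons of $c_i$ with $\alpha$ become comparisons of $v_i$ with $\alpha u$.
- Comparisons of $c'_i$ with $\alpha$ become comparisons of $v'_i$ with $2\alpha u$.
- Conditions $c'_i=c_i+\alpha$ become $v'_i\doteq2v_i+2\alpha u$.

For $u\ge1$, $R$ implies that there is a step from $\lfloor\bar v/u\rfloor$ to $\lfloor\bar v'/2u\rfloor$. Conversely, each step from $\bar c$ to $\bar c'$ gives $R(u,u\bar c,2u\bar c')$.

Write $\mathit{mark}_i(t)$ for $m_i(t)\not\doteq m_0(t)$, and $\mathit{full}(y)$ for $\bigwedge_{i=1}^r\mathit{mark}_i(q_iy)$. With $u$ abbreviating $\mathit{own}(Py)$, let $\psi(y)$ be the conjunction over $1\le i\le r$ of

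$$\begin{aligned}&\mathit{full}(y)\wedge\mathit{pos}_i(u)\doteq Py\ \to\ R(u,\bar d(u),\bar d(2u))\ \wedge\\&\quad\bigwedge_{j=1}^r\Big(p_i\,\mathit{next}_j(y)\doteq\mathit{pos}_j(2u)\wedge\mathit{mark}_i(\mathit{next}_j(y))\wedge\mathit{own}(\mathit{pos}_j(2u))\doteq2u\Big).\end{aligned}$$

Call an integer $u$ *complete* if for each $j$ there is a $y$ with $\mathit{pos}_j(u)=Py$, $\mathit{own}(Py)=u$ and $\mathit{full}(y)$.

Using local constants, let $A$ say that $1$ is complete, that $\bar d(1)$ is the initial configuration, and that $\mathit{mark}_1$ holds at $\nu+1$ distinct indices. Let
$$B\ =\ m_1\doteq\mathit{store}(\cdots\mathit{store}(m_0,q_1b_1,1)\cdots,q_1b_\nu,1)\ \wedge\ \bigwedge_{j=1}^\nu\psi(b_j).$$

Counting marks shows that $A\wedge B$ is unsatisfiable. Also $B$ implies $\forall y.\,\psi(y)$, because every full $y$ is among the $b_j$.

### D.2 Systems without an Infinite Run

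Assume $\forall y.\,\psi(y)$, and let $u$ be complete. Apply the $i$th conjunct of $\psi$ to the $i$th witness of completeness, for every $i$. Each $\mathit{pos}_j(2u)$ is then divisible by every $p_i$, and the quotient carries mark $i$. Hence $2u$ is complete, and $R(u,\bar d(u),\bar d(2u))$ holds.

A model of $A\wedge\forall y.\,\psi(y)$ over $\mathbb Z$ therefore encodes an infinite run. If there is none, $\exists y.\,\neg\psi(y)$ is an interpolant. This proves (i).

### D.3 Systems with an Infinite Run

*A model of $A$.* Let $\bar c_0,\bar c_1,\dots$ be a run. Let $C$ consist of the numbers $2^t$ and the components of the $2^t\bar c_t$. It meets at most $5h+1$ residue classes modulo $2^h$.

For fixed $L$ and finite $F$, signed sums of at most $L$ elements of $C\cup F$, with repetitions, meet only polynomially many classes in $h$. They thus form a set of density zero. For each $L\ge1$ we can therefore choose positive integers $w_{t,j}$, for $t\in\mathbb N$ and $1\le j\le r$, one after another, so that none of $w_{t,j},2w_{t,j},\dots,Lw_{t,j}$ is such a sum over $C$ and the earlier choices.

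Call $w_{t,j}$ a *token of type $j$*, and $q_iw_{t,j}$ its *$i$-mark*. Define a structure $M_L$ by

$$\begin{gathered}\mathit{pos}_j(2^t)=Pw_{t,j},\qquad\mathit{own}(Pw_{t,j})=2^t,\qquad\bar d(2^t)=2^t\bar c_t,\\\mathit{next}_j(w_{t,i})=q_iw_{t+1,j},\qquad m_i(q_iw_{t,j})=1\qquad(1\le i,j\le r).\end{gathered}$$

All other cells of $m_0,\dots,m_r$ are $0$. Each remaining array has its own positive default value, independent of $L$. The full integers are exactly the tokens, and $M_L\models A\wedge\forall y.\,\psi(y)$.

Let $M$ be the ultraproduct of the $M_L$. Let $\Lambda$ be the group generated by its tokens, and $\Gamma\supseteq\mathbb Z$ the group generated by the ultrapower of $C$. By Łoś's theorem, no non-trivial integer combination of distinct tokens lies in $\Gamma$. Thus the tokens are independent elements of order $p_i$ modulo $\Gamma+p_i\Lambda$, and so are their $i$-marks. All array values lie in $\Gamma+P\Lambda$, except the values of the $\mathit{next}_j$ at tokens.

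*Views contain few marks.* Fix a $k$-tuple $\bar y$, let $Y$ be the group it generates, and put $G=G_M(\bar y)$. We claim that $G$ contains at most $k$ tokens.

Build $G$ from $Y+\mathbb Z$ by adding one array value at a time, and consider the first stage with more than $k$ tokens. The earlier stages contain at most $k<r$ tokens, so they miss some type $i$. Since $p_i$ divides $q_{i'}$ for $i'\ne i$, all values added so far lie in $\Gamma+p_i\Lambda$. Modulo this group, $Y$ then contains $(\mathbb Z/p_i)^{k+1}$, which is impossible.

Consequently $G\subseteq Y'+\Gamma+P\Lambda$, where $Y'$ is generated by $\bar y$ and at most $kr$ values of the $\mathit{next}_j$. Reducing modulo $\Gamma+p_i\Lambda$ shows that, for each $i$, at most $k+kr=\nu-1$ of the $i$-marks lie in $G$.

*A model of $B$ with the same view.* Choose distinct tokens $w^1,\dots,w^r$ that have no marks in $G$. Obtain $N$ from $M$ by setting $m_i$ to $0$, for each $i\ge1$, at all $i$-marks outside $G$ except $q_iw^i$. The modified arrays have finite support, so $N$ is a structure over $\mathbb Z^*$.

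At most $\nu$ of the $1$-marks remain, so the array equation of $B$ holds for suitable $b_j$. Let $y$ be full in $N$. It is a token, and it is not among the $w^i$, since each of those retains just one of its $r\ge2$ marks. So all $q_iy$ lie in $G$.

The $q_i$ have greatest common divisor $1$, hence $y\in G$ and $\mathit{next}_j(y)\in G$. The marks required by $\psi(y)$ have therefore been kept, and $N\models B$.

Finally, $M$ and $N$ agree on all cells with index in $G$. No difference set of two distinct arrays lies in $G$, in either structure. Indeed, for $i\ge1$ and $i'\ne i$, the arrays $m_i$ and $m_{i'}$ differ at $q_iw^i$. All other pairs differ at every negative index, and $G$ is countable.

Thus no conflict lies in $G$. As $\bar y$ varies we obtain a $(k,0)$-obstruction, and Lemma 2 proves (ii). □

## E Corollary 13: The Number of Quantifiers

The decidable cases follow by trying all prefixes of length $n$. An inconsistent PA+UP pair has some interpolant [1], so its least number of quantifiers is computable.

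Now consider PA+UF with $n\ge2$, or PA+AR with $n=1$; the remaining cases follow by inclusion. Lemmas 10 and 12, with $k=1$, give pairs $A,B$ that either have an $\exists\forall^{n-1}$-interpolant or have none whose prefix has length $n$ and begins with $\exists$. It is undecidable which case holds. We must also exclude prefixes beginning with $\forall$.

Take fresh shared $n$-tuples $\bar x,\bar x'$ and a fresh $n$-ary predicate $p$. Let both $A_0$ and $B_0$ say $2\bar c\doteq\bar x$, $2\bar c'\doteq\bar x'$ and $x_1\not\doteq x'_1$, with their own local constants. Add $p(\bar c)\vee p(\bar c')$ to $A_0$, and its negation to $B_0$. This pair has the interpolant
$$\exists y_1\forall y_2\dots y_n.\ (2y_1\doteq x_1\vee2y_1\doteq x'_1)\wedge\big((2\bar y\doteq\bar x\vee2\bar y\doteq\bar x')\to p(\bar y)\big).$$

Take a model of $B_0$ in which $\bar c,\bar c'$ have independent classes and $p$ is empty. Take also the two models of $A_0$ obtained by making $p$ true at $\bar c$ or at $\bar c'$.

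Modulo $1,\bar x,\bar x'$, the two conflicts generate copies of $(\mathbb Z/2)^n$ with trivial intersection. A cyclic group has at most one element of order $2$, so it meets one copy trivially. That copy then needs $n$ further generators. This is a $(1,n-1)$-obstruction for the exchanged pair $B_0,A_0$.

With a fresh shared constant $s$, form the pair
$$(s\doteq0\wedge A)\vee(s\not\doteq0\wedge A_0),\qquad(s\doteq0\wedge B)\vee(s\not\doteq0\wedge B_0).$$

Extend the obstruction by setting $s=1$ and the symbols of $A,B$ to zero. It excludes all prefixes of length $n$ beginning with $\forall$.

An $\exists\forall^{n-1}$-interpolant for $A,B$ combines with the one above by a case distinction on $s$ in the matrix. Conversely, substituting $0$ for $s,\bar x,\bar x'$ and *false* for $p$ turns any interpolant for the new pair into one for $A,B$ with the same prefix.

So the new pair has an interpolant with at most $n$ quantifiers exactly if $A,B$ have an $\exists\forall^{n-1}$-interpolant. □
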